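# The optimal lifetime bound for quantum many-body scars under disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum many-body scars produce persistent oscillations of local observables. Perturbation theory for finite Rydberg chains suggests that the oscillations survive disorder of strength $W$ for a time of order $W^{-2}$. We determine what can be guaranteed in the thermodynamic limit. For short-range correlated scars in $d$ dimensions, we prove that local observables follow the clean dynamics for a time of order $W^{-2/(d+2)}$ in every disorder realization. This exponent is optimal in every dimension: we construct a translation-invariant, finite-range Hamiltonian with an exact scar tower whose revivals lose a fixed fraction of their amplitude on this time scale. In one dimension, the example also rules out a recently proposed general bound of order $W^{-1}$. For independent random fields, we prove a stronger bound in terms of the golden-rule width of the scar resonances. When the width per site is finite, the lifetime is at least of order $W^{-8/9}$, $W^{-5/8}$ and $W^{-12/25}$ in one, two and three dimensions.

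## I. Introduction

Chains of Rydberg atoms prepared in a Néel state oscillate for much longer than their high energy would suggest [1]. The effect is attributed to quantum many-body scars, a small set of nonthermal eigenstates with nearly equal energy spacings [2]. Exact scars are now known in the PXP model [3], and exact towers with perfect revivals are known in several spin models [4,5]. Many arise from projector embeddings [6] or from a restricted spectrum-generating algebra [7]. These constructions are fine-tuned, so it matters how long their dynamics survives in an imperfect device.

Mondragon-Shem, Vavilov and Martin [8] studied this question for a PXP chain in random fields. They found that scars broaden into resonances and that the magnetization keeps its frequency for a time $t^*\sim W^{-2}$. Their calculation is perturbative and was tested on short chains. They proposed that the picture extends to other models and dimensions, and left the thermodynamic limit open.

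Bounds that are uniform in the system size are much weaker. Lin, Chandran and Motrunich [9] proved $t^*\gtrsim W^{-1/(d+1)}$ for arbitrary local perturbations. They expected this not to be optimal, and asked whether golden-rule arguments extend to scars. Mao, Sun and You [10] recently reported $t^*\gtrsim W^{-1/d}$ for towers with a restricted spectrum-generating algebra. For independent, unbiased errors, the analog-simulation bound of Cai, Tong and Preskill [11] gives $t^*\gtrsim W^{-2/(d+2)}$ with high probability. Much longer lifetimes are known for states protected by a local energy barrier [12], which we do not assume.

In this work we find the optimal exponent for arbitrary disorder, and show how a finite resonance width improves it for independent disorder. The exponents $\alpha$ in $t^*\gtrsim W^{-\alpha}$ are as follows.

| Disorder | Result | $\alpha$ | $d=1$ | $d=2$ | $d=3$ |
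|---|---|---|---|---|---|
| Arbitrary | Ref. [9] | $1/(d+1)$ | 1/2 | 1/3 | 1/4 |
| Arbitrary | Theorem 1, optimal by Theorem 3 | $2/(d+2)$ | 2/3 | 1/2 | 2/5 |
| Independent | Ref. [11] | $2/(d+2)$ | 2/3 | 1/2 | 2/5 |
| Independent, finite width | Theorem 2 | $2(d+3)/(d+2)^2$ | 8/9 | 5/8 | 12/25 |

The optimal example combines two known effects. Scar towers have slow long-wavelength excitations [13–16]. A local defect can invade a scar ballistically, as it does in random circuits [17] and in the related dynamics of spin amplifiers [18]. In our model, disorder pumps the slow modes coherently, and the slow modes decay into droplets that fill a finite fraction of the light cone.

### Outline

Section II defines the setting. Section III proves the bound for arbitrary disorder, and Section IV improves it for independent disorder. Section V constructs the scars that decay fastest. Section VI discusses consequences and open questions. The two longer derivations are in the appendices.

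## II. Model

Consider finite-dimensional spins on a $d$-dimensional cubic lattice of side $L$, with
$$H=H_0+\sum_i h_iV_i,\qquad \|V_i\|\le1,\qquad |h_i|\le W\le 1. \tag{1}$$
Here $H_0$ is a sum of uniformly bounded terms, one for each site $r$. The index $i=(r,a)$ labels a bounded number of Hermitian perturbations per site. Every term acts within distance $R$ of its site. The disordered PXP Hamiltonian of Ref. [8] has this form.

We call the disorder *independent* if the $h_i$ are independent and have mean zero. Square brackets denote disorder averages, and $\|X\|_{\rm rms}=[\|X\|^2]^{1/2}$.

Let $\psi(s)=e^{-iH_0s}\psi$ be the clean orbit. We assume that it remains short-range correlated, in the following sense.

**(S)** For every $s$ there are projectors $q_r(s)$, each acting within distance $R$ of $r$, such that
$$q_r(s)\psi(s)=0,\qquad \sum_r q_r(s)\ge\Delta\big(1-|\psi(s)\rangle\langle\psi(s)|\big), \tag{2}$$
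with $\Delta>0$ independent of $s$ and $L$.

This is a property of the state and requires no gap in $H_0$. It holds with $\Delta=1$ for orbits of product states, such as the perfect revivals of the spin-1 XY magnet [4]. It also holds for eigenstates that are injective matrix product states [19], such as the exact scars of the periodic PXP chain [3].

For an observable $O$ with $\|O\|\le1$ and support of bounded diameter, define
$$\delta O(t)=\langle\psi|e^{iHt}Oe^{-iHt}|\psi\rangle-\langle\psi(t)|O|\psi(t)\rangle .$$
The lifetime $t^*$ is the first time at which $|\delta O|$, or its rms value, reaches a small threshold independent of $W$. Until then, oscillations keep both their amplitude and their phase.

Positive constants $c,C$ may change from line to line. They depend only on $d$, $R$, $\Delta$ and the local bounds above, and never on $L$, $W$ or $t$.

## III. Stability for arbitrary disorder

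As in Refs. [9,11], we first discard the disorder outside the light cone. The Lieb–Robinson bound [20] provides a velocity $v\ge1$ such that, for $O$ supported in a set $X$ and $\|O\|\le 1$,
$$\big\|[e^{iHs}Oe^{-iHs},V_{(r,a)}]\big\|\le C\sum_{r'\in X}e^{v|s|-|r-r'|}. \tag{3}$$
This holds uniformly over Hamiltonians of the form (1).

**Lemma 1.** *Let $\ell\ge4vt$. Deleting any set of disorder terms at distance at least $\ell$ from $X$ changes $e^{iHt}Oe^{-iHt}$ by at most $CW|X|e^{-\ell/4}$ in norm.*

*Proof.* By Duhamel's formula, the change is at most $W$ times the time integral of (3), summed over the deleted terms. This is at most $CW|X|e^{vt-\ell/2}$. ∎

Inside the light cone we use the variance of the perturbation in place of its norm, in the spirit of quantum speed limits and state-dependent error bounds [21].

**Theorem 1.** *Under (S), for every disorder realization and all $t\ge0$,*
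$$|\delta O(t)|\le CW(1+t)^{1+d/2}. \tag{4}$$
*Hence $t^*\gtrsim W^{-2/(d+2)}$.*

*Proof.* Keep only the set $B$ of terms within distance $4v(1+t)$ of $O$. By Lemma 1 this costs at most $CW$. Write $M=|B|\le C(1+t)^d$, $V_B=\sum_{i\in B}h_iV_i$ and $H_B=H_0+V_B$. Define the centered operators
$$\bar V_i(s)=V_i-\langle\psi(s)|V_i|\psi(s)\rangle,\qquad \bar V=\sum_{i\in B}h_i\bar V_i .$$
The vector $\bar V\psi(s)$ is orthogonal to $\psi(s)$, so (2) gives
$$\Delta\|\bar V\psi(s)\|^2\le\sum_r\big\|(q_rV_B-V_Bq_r)\psi(s)\big\|^2\le CW^2M .$$
Up to a phase, $e^{-iH_Bs}\psi$ equals the solution of $i\dot\Psi=(H_0+\bar V)\Psi$ with $\Psi(0)=\psi$. Duhamel's formula yields
$$\|\Psi(t)-\psi(t)\|\le\int_0^t\|\bar V\psi(s)\|\,ds\le CWt\sqrt M .$$
The expectation values of $O$ differ by at most twice this amount. ∎

The proof uses no randomness, so it also covers uniform, biased and correlated perturbations.

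## IV. Scar resonances and independent disorder

To use information about resonance widths, define the first-order response to one disorder term,
$$\phi_i(s,u)=-i\int_0^u e^{-iH_0(u-u')}\bar V_i(s+u')\psi(s+u')\,du',$$
and let
$$F(\tau)=1+\sup_{i,\ s\ge0,\ 0\le u\le\tau}\|\phi_i(s,u)\|^2 . \tag{5}$$
The function $F$ depends only on two-point functions of the clean system. If $\psi$ is an eigenstate and $\omega_n$ are the energies of the other eigenstates relative to it, then
$$\|\phi_i(s,u)\|^2=2\sum_n|\langle n|V_i|\psi\rangle|^2\,\frac{1-\cos\omega_nu}{\omega_n^2}.$$
This is the single-term analogue of the decay exponent $\lambda_l(u)u$ of Ref. [8]. One always has $F\le1+\tau^2$. A finite golden-rule width per site means $F(\tau)\le\Gamma\tau$ for $\tau\ge1$, with $L\to\infty$ taken first.

**Lemma 2.** *For any set $B$ of $M$ disorder terms, up to a phase,*
$$e^{-iH_Bu}\psi(s)=\psi(s+u)+\phi(u)+\mathcal R(u),\qquad \phi(u)=\sum_{i\in B}h_i\phi_i(s,u),$$
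*where $\|\mathcal R(u)\|\le\int_0^u\|\bar V\phi(u')\|\,du'$. For independent disorder,*
$$\|\phi(u)\|_{\rm rms}\le W\sqrt{MF(u)},\qquad \|\mathcal R(u)\|_{\rm rms}\le4uW^2M\sqrt{F(u)} . \tag{6}$$

*Proof.* Choose the phase as in Theorem 1. Then $i\dot{\mathcal R}=(H_0+\bar V)\mathcal R+\bar V\phi$ and $\mathcal R(0)=0$, which gives the integral bound. For independent disorder, the cross terms in $[\|\phi\|^2]$ vanish. In $[\|\bar V\phi\|^2]$, the four field indices must coincide in pairs. This leaves at most $3M^2$ terms, each bounded by $4W^4F(u)$. ∎

With $M\sim u^d$, this expansion is controlled only for $u\lesssim W^{-2/(d+2)}$. Appendix A goes beyond that time by applying it in separate space-time cells and joining the cells with (S).

**Theorem 2.** *Assume (S) and independent disorder. Set*
$$\tau=W^{-2/(d+2)},\qquad W_{\rm eff}=W\sqrt{F(\tau)}/\tau .$$
*Then, for all $t\ge0$,*
$$\|\delta O(t)\|_{\rm rms}\le CW_{\rm eff}\,(\tau+t)^{1+d/2}. \tag{7}$$
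*In particular, $F(\tau)\le\Gamma\tau$ implies $t^*\gtrsim W^{-2(d+3)/(d+2)^2}$.*

The gain over Theorem 1 and Ref. [11] diverges as $W\to0$ whenever $F(\tau)=o(\tau^2)$. No assumption is made about higher orders of perturbation theory.

A weaker form holds without (S). For any initial state, and any $1\le\tau\le t$ with $W\tau t^{d/2}\le1$,
$$\sup_{t'\le t}\|\delta O(t')\|_{\rm rms}\le CWt^{1+d/2}\sqrt{F(\tau)}/\tau . \tag{8}$$
This covers the Néel quench of the PXP chain, for which (S) is not known. If $F(\tau)\le\Gamma\tau$, it gives $t^*\gtrsim W^{-6/(3d+4)}$.

## V. Scars with the shortest possible lifetime

### A. A tower coupled to growing droplets

Place a qubit and an auxiliary spin on each site of $\mathbb Z^d$. The auxiliary spin is empty, $|0\rangle$, or holds a *root* $|\bar j\rangle$ or an *arrow* $|j\rangle$, where $j=1,\dots,d$. Define the two-qubit states
$$|\mathsf s\rangle=\frac{|{\downarrow\uparrow}\rangle-|{\uparrow\downarrow}\rangle}{\sqrt2},\qquad |\mathsf t\rangle=\frac{|{\uparrow\uparrow}\rangle-|{\downarrow\downarrow}\rangle}{\sqrt2}.$$
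For $0<g\le1$ and $\omega>0$, take $H_0=\frac\omega2\sum_r\sigma_r^x+H_1$, where $H_1=H_{\rm nuc}+H_{\rm gr}$ and
$$H_{\rm nuc}=g\sum_{r,j}\Pi_r\Big(|\bar j\rangle\langle0|_r\otimes|\mathsf t\rangle\langle\mathsf s|_{r,r+e_j}+{\rm h.c.}\Big), \tag{9}$$
$$H_{\rm gr}=\sum_{r,j}\sigma^x_r\Big(|j\rangle\langle0|_r+{\rm h.c.}\Big)\,\Theta^j_{r-e_j}\prod_{l\ge j}|0\rangle\langle0|_{r+e_l}. \tag{10}$$
The projector $\Pi_r$ requires the $3^d-1$ auxiliary spins surrounding $r$ to be empty. The projector $\Theta^j$ selects any root, or an arrow with label at most $j$. Thus $H_{\rm nuc}$ converts a singlet into a root, and $H_{\rm gr}$ grows a droplet of flipped qubits from that root.

As in the embeddings of Refs. [5,6], $H_1$ annihilates every permutation-symmetric qubit state with empty auxiliary spins. Let $|\pm\rangle$ be the eigenstates of $\sigma^x$ and let $S^+=\sum_r|+\rangle\langle-|_r$. On a finite torus, the states $(S^+)^n|{-}\cdots{-}\rangle$ form an exact tower, and $[H_0,S^+]=\omega S^+$ on their span. This is a restricted spectrum-generating algebra.

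We start from $\psi=|{\uparrow\cdots\uparrow}\rangle$ with empty auxiliary spins. This superposition of tower states has the infinite-temperature energy. It remains a product state, so (S) holds, and $\langle\sigma_r^z\rangle=\cos\omega t$. Conjugating one sublattice by $\sigma^x$ turns this motion into the oscillation of a Néel state.

The disorder is a random Rabi frequency $\sum_rh_r\sigma_r^x$ with integer correlation length $\xi$. We tile the lattice by cubes of side $\xi$ with a uniformly random offset. On each cube, $h_r$ is constant and is drawn independently and uniformly from $[-W/2,W/2]$. At revival times $t\in(2\pi/\omega)\mathbb N$, we measure the loss
$$\mathcal L(t)=1-\langle\sigma^z_0(t)\rangle ,$$
which vanishes in the clean system.

**Theorem 3.** *For every $d\ge1$ and $\omega>0$ there are constants $b,\delta,C,W_0>0$ such that the following hold in the thermodynamic limit, for $W<W_0$.*

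*(a) If $b\le(\xi/g)W^{1/(d+2)}\le2b$, then $[\mathcal L(t)]\ge\delta$ at some revival time $t\le CW^{-2/(d+2)}$. For $\xi=1$, this remains true if independent fields with the same distribution are added along $y$ and $z$.*

*(b) For $g=1$, there is one fixed profile $\eta_r\in[-\frac12,\frac12]$ and a sequence $W_n\to0$ such that $h_r=W_n\eta_r$ gives $\mathcal L(t_n)\ge\delta$ at revival times $t_n\le CW_n^{-2/(d+2)}$.*

*(c) For $d=g=\xi=1$, at every revival time with $C\le t\le W^{-2/3}/C$,*
$$W^2t^{5/2}/C\le[\mathcal L(t)]\le CW^2t^{5/2}.$$

Part (b) shows that Theorem 1 is optimal even when the clean Hamiltonian, the perturbation and the observable are all fixed. Part (a) with $\xi=1$ uses the three-component disorder of Ref. [8]. It shows that independence alone cannot improve a bound that depends only on the range and norm of the couplings. We prove the theorem in the next two subsections.

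### B. Decay of a long-wavelength magnon

Both $|\mathsf s\rangle$ and $|\mathsf t\rangle$ are annihilated by $\sigma_1^x+\sigma_2^x$. The drive therefore commutes with $H_1$ and with the Rabi disorder. We remove it by passing to the rotating frame, which agrees with the laboratory frame at revival times.

Give $\mathbb N_0^d$ the structure of a rooted tree, which we call the *comb*. The *type* of $w\ne0$ is the largest $j$ with $w_j>0$, and its parent is $p(w)=w-e_j$. Let $\mathcal H_1$ be spanned by the following orthonormal states.

- *Magnons:* $|r\rangle=\sigma^x_r\psi$.
- *Droplets:* $|o,j,I\rangle$, where $I$ is a finite subtree of the comb containing $0$. Starting from $\psi$, place the root $\bar j$ at $o$ and the state $|\mathsf t\rangle$ on $(o,o+e_j)$. Then, for each nonzero $w\in I$, place an arrow of the type of $w$ at $o+w$ and apply $\sigma^x_{o+w}$.

This space is invariant under $H_1$. On droplets, $H_{\rm gr}$ acts as the operator $K$ that adds or removes one non-root leaf of $I$ with amplitude 1. A second root cannot form: if the auxiliary spins at and around $r$ are empty, then the qubits at $r$ and at every $r+e_l$ are up. The only remaining matrix elements couple $|o,j,\{0\}\rangle$ to $(|o\rangle-|o+e_j\rangle)/\sqrt2$ with amplitude $g$.

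Now Fourier transform in $r$ and $o$. A magnon $|m\rangle$ of momentum $k$ couples to one combination of the root labels. Its dynamics is generated by
$$H_\gamma=K+\gamma\big(|\Omega\rangle\langle m|+|m\rangle\langle\Omega|\big),\qquad \gamma^2=\gamma_k^2=g^2\sum_j(1-\cos k_j), \tag{11}$$
where $\Omega$ is the subtree $\{0\}$ and $K|m\rangle=0$. Let $N=|I|-1$ count the arrows, with $N|m\rangle=0$, and define
$$\phi^\gamma(t)=-i\int_0^te^{-iH_\gamma s}|m\rangle\,ds .$$

**Lemma 3.** *There are constants $\theta\in(0,1]$ and $t_0,c,C>0$, depending only on $d$, such that*
$$\langle\phi^\gamma(t)|N|\phi^\gamma(t)\rangle\ge c\gamma^2t^{d+3}\qquad\text{for }t\ge t_0,\ \gamma^2t\le\theta, \tag{12}$$
$$\|\phi^\gamma(t)\|^2\le\min\{t^2,\ 4+Ct/\gamma^2\}\qquad\text{for all }t\ge0. \tag{13}$$

The proof is in Appendix B. In (12), a factor $t^2$ comes from coherent pumping, $\gamma^2t$ is the probability of decay into a droplet, and $t^d$ is the droplet volume.

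### C. Loss of magnetization

Let $Q_r=(1-\sigma_r^z)/2$, so that $\mathcal L=2\langle Q_0\rangle$. The first-order vectors are
$$\phi_r(t)=-i\int_0^te^{-iH_1s}|r\rangle\,ds\in\mathcal H_1 .$$
Take $t\ge1$ and let $B$ be the ball of radius $4vt$ about the origin, with $M\le Ct^d$ sites.

We first bound the remainder in Lemma 2 for an arbitrary profile. The unitary that applies $\sigma^x$ on every site holding an arrow commutes with $V_B$. It maps $\mathcal H_1$ into states with at most two down spins. On such states, the Cauchy–Schwarz inequality bounds the raising and lowering parts of $V_B$ by $W\sqrt{2M}$ and $W\sqrt{3M}$. Also, $\|\sum_{r\in B}h_r\phi_r(s)\|\le sW\sqrt M$, because the magnons are orthonormal. Hence $\|\mathcal R\|\le2W^2Mt^2$. Since $Q_0\psi=0$, Lemmas 1 and 2 give
$$\sqrt{\mathcal L(t)/2}\ \ge\ \Big\|Q_0\sum_{r\in B}h_r\phi_r\Big\|-2W^2Mt^2-CW, \tag{14}$$
whatever the fields outside $B$ may be.

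Equation (3) gives $\|Q_0\phi_r\|\le Ce^{vt-|r|}$, so extending the sum in (14) to all sites costs at most another $CW$. Let $\Xi$ be a cube of side $\xi$ and let $\phi_\Xi=\sum_{r\in\Xi}\phi_r$. Average over the amplitudes and the offset, and use translation invariance:
$$P(t):=\Big\|Q_0\sum_rh_r\phi_r\Big\|_{\rm rms}^2=\frac{W^2}{12\,\xi^d}\sum_r\|Q_r\phi_\Xi\|^2 .$$
The operator $\sum_rQ_r$ has no matrix elements between distinct basis states of $\mathcal H_1$. Its diagonal elements are $N$ or $N+1$. Therefore
$$P(t)\ge\frac{W^2}{12\,\xi^d}\int\frac{d^dk}{(2\pi)^d}\Big|\sum_{r\in\Xi}e^{ik\cdot r}\Big|^2\langle\phi^{\gamma_k}(t)|N|\phi^{\gamma_k}(t)\rangle . \tag{15}$$

*Proof of (a).* Put $T=\theta\xi^2/(dg^2)$ and $\lambda=WT^{1+d/2}$. The hypothesis gives $cb^{d+2}\le\lambda\le Cb^{d+2}$. For small $W$ there is a revival time $t\in[T/2,T]$ with $t\ge t_0$.

Restrict (15) to $\max_j|k_j|\le1/\xi$. There the sum over $\Xi$ has modulus at least $c\xi^d$, and $g^2k^2/3\le\gamma_k^2\le\theta/t$. Lemma 3 gives
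$$P(t)\ge cW^2(g/\xi)^2t^{d+3}\ge c\lambda^2 .$$
Taking the rms norm in (14), we obtain
$$\sqrt{[\mathcal L(t)]/2}\ge c\lambda-C\lambda^2-CW .$$
Choose $b$ so that the second term is at most half of the first, and then take $W_0$ small. The right side is then bounded below by a positive constant.

Now let $\xi=1$ and add the $y$ and $z$ fields. Their first-order vectors have zero mean and are independent of the $x$ fields, so they can only increase $P$. By (6), the remainder is still at most $C\lambda^2$ in rms norm. The same conclusion follows.

*Proof of (b).* Suppose that $\eta$ has already been fixed on a finite set $B'$. Take a small $W$, and choose $\xi$, $t$ and $B\supset B'$ as in (a). Some realization makes the first term of (14) at least $c\lambda-CW$.

Overwrite this realization on $B'$ by $W\eta_r$. That changes the first term by at most $Wt\sqrt{|B'|}$, which tends to zero with $W$. Extend $\eta$ to $B$ by $\eta_r=h_r/W$. By (14), and after reducing $\delta$ by a fixed factor, $\mathcal L(t)\ge\delta$ however $\eta$ is later chosen outside $B$. Iterating defines $\eta$ and the sequence $W_n$.

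*Proof of (c).* Restricting (15) to $|k|\le\sqrt{\theta/t}$ gives $P(t)\ge cW^2t^{5/2}$. Integrating (13) over $k$ gives $F(t)\le Ct^{3/2}$. By (6),
$$\|\phi\|_{\rm rms}\le CWt^{5/4},\qquad\|\mathcal R\|_{\rm rms}\le C(Wt^{3/2})\,Wt^{5/4}.$$
When $t$ is large and $Wt^{3/2}$ is small, the remainder and the truncation error $CW$ together are less than $\sqrt{P}/2$. Both inequalities follow. ∎

## VI. Discussion and conclusions

Theorems 1 and 3 fix the worst-case lifetime exponent of short-range correlated scars at $2/(d+2)$. A restricted spectrum-generating algebra does not raise it.

Reference [10] states the bound $|\delta O(t)|\le W(c_0+c_1t^d)$ for such towers and bounded local perturbations. In $d=1$, it would give $\mathcal L(t_n)=O(W_n^{1/3})$ in Theorem 3(b), so it cannot hold in that generality. Our counterexample is spatially inhomogeneous and does not conflict with the numerical results of Ref. [10] for uniform perturbations. In $d=2$ the exponent of Ref. [10] agrees with Theorem 1, and for $d\ge3$ Theorem 1 is stronger.

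The resonance picture of Ref. [8] has a rigorous consequence at infinite size: by Theorem 2, a finite width per site raises the guaranteed exponent. This hypothesis can be met. Integrating (13) over $k$ shows that it holds for Rabi disorder in our model at fixed $g$ when $d\ge3$. However, exponential decay at a rate of order $W^2$ is not a general law. Theorem 3(c) gives a fixed chain with independent disorder whose loss grows as $W^2t^{5/2}$, faster than the $W^2t^2$ dephasing of free spins.

Our results have three limitations.

1. Theorem 3 concerns the loss of a fixed fraction of the amplitude. We do not prove complete thermalization, or that the rest of the spectrum of our model is thermal.
2. We do not determine the true lifetime of the PXP model.
3. The exact exponent for a fixed translation-invariant Hamiltonian with independent disorder remains open. For our chain, Theorem 2 proves $t^*\gtrsim W^{-7/9}$, while extrapolating Theorem 3(c) suggests $W^{-4/5}$. For finite width, a nucleation-and-growth estimate [22] suggests the exponent $2/(d+1)$ when droplets grow ballistically. This exceeds the exponent of Theorem 2 by $2/[(d+1)(d+2)^2]$. Both suggested values are heuristic.

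## Appendix A: Bound for independent disorder

**Step 1: division of time.** Put $\bar t=t+\tau$ and keep the set $B$ of terms within distance $4v\bar t$ of $O$. This costs $CW$. Divide $[0,t]$ into $n=\lceil\bar t/\tau\rceil$ intervals of equal length $u\le\tau$, starting at times $s_l$. Let
$$\chi_l=e^{-iH_Bu}\psi(s_l),\qquad \varepsilon_l^2=1-|\langle\psi(s_l+u)|\chi_l\rangle|^2 .$$
The distance $\min_\vartheta\|\chi-e^{i\vartheta}\chi'\|$ is a unitarily invariant metric on rays. Between $\chi_l$ and $\psi(s_l+u)$ it lies between $\varepsilon_l$ and $\sqrt2\,\varepsilon_l$. The triangle inequality gives
$$\|\delta O(t)\|_{\rm rms}\le CW+2\sqrt2\sum_l\|\varepsilon_l\|_{\rm rms}. \tag{A1}$$
Each interval starts from the clean state, which does not depend on the disorder.

If $W\tau\bar t^{\,d/2}\le C$, Lemma 2 directly gives
$$[\varepsilon_l^2]\le CW^2\bar t^{\,d}F(\tau). \tag{A2}$$
The same ball and number of intervals serve for every earlier final time, so this proves (8). Theorem 2 follows in the same way once we establish (A2) under (S), for $\tau=W^{-2/(d+2)}$ and all $t$. We drop the index $l$.

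**Step 2: division of space.** Partition the lattice into boxes $\beta$ with sides between $\tau$ and $3\tau$, using a single box if $L<\tau$. Let $P_\beta$ project onto the common kernel of the $q_r(s+u)$ with $r\in\beta$. We claim that
$$\varepsilon^2\le C\sum_\beta\|(1-P_\beta)\chi\|^2, \tag{A3}$$
with $C$ independent of $\tau$.

We use the detectability lemma [23]. Suppose that (2) holds and that each $q_r$ fails to commute with at most $\zeta\ge1$ others. Then the product $\mathcal D=\prod_r(1-q_r)$, taken in any order, has norm at most $\kappa=(1+\Delta/\zeta^2)^{-1/2}<1$ on the orthogonal complement of the ground state. Since $\mathcal D$ fixes the ground state,
$$(1-\kappa)\varepsilon\le\|(1-\mathcal D)\chi\| .$$

Color the boxes with a bounded number of colors, so that projectors $P_\beta$ of the same color have disjoint supports. Order the product by color, $\mathcal D=\prod_a\mathcal D_a$. Let $\mathcal P_a$ be the product of the $P_\beta$ of color $a$. Each $\mathcal D_a$ is a contraction with $\mathcal D_a\mathcal P_a=\mathcal P_a$. Telescoping gives
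$$\|(1-\mathcal D)\chi\|\le\sum_a\|(1-\mathcal D_a)\chi\|\le2\sum_a\|(1-\mathcal P_a)\chi\| .$$
Projectors of one color commute, so $1-\mathcal P_a$ is bounded by the sum of $1-P_\beta$ over that color. This proves (A3).

**Step 3: one box.** Apply Lemma 1 to $1-P_\beta$ and delete all terms at distance at least $4v\tau$ from its support. The error is at most $CW\tau^de^{-\tau}\le CW$. The remaining $M\le C\tau^d$ terms satisfy $W\tau\sqrt M\le C$. Since $1-P_\beta$ annihilates $\psi(s+u)$, Lemma 2 gives
$$\|(1-P_\beta)\chi\|^2_{\rm rms}\le CW^2\tau^dF(\tau).$$
We use this for the at most $C(\bar t/\tau)^d$ projectors whose supports lie within distance $4v\tau$ of $B$.

For a support at distance $\ell>4v\tau$ from $B$, delete all the disorder. Then $\|(1-P_\beta)\chi\|\le CW\tau^de^{-\ell/4}$. These boxes contribute at most
$$CW^2\tau^{2d}\sum_{\ell>4v\tau}(\bar t+\ell)^de^{-\ell/2}\le CW^2\bar t^{\,d}$$
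to (A3). Adding the two contributions proves (A2), and hence Theorem 2. ∎

## Appendix B: Growth of a droplet

We prove Lemma 3. The operator $K$ changes $N$ by one and has norm $O(n+1)$ on states with $N=n$. It is therefore essentially self-adjoint on finite subtrees, and all moments of $N$ stay finite at finite times. This justifies the differentiations below. The same reasoning defines $H_1$ on finite excitations of $\psi$.

Write $K=U+D$, with $U=\sum_wU_w$ and $D=\sum_wD_w$. Here $U_w$ adds the leaf $w$, and $D_w=U_w^\dagger$ removes it.

### 1. Spectral densities

Let $\nu_j$ be the spectral measure for the moves at the descendants of an occupied type-$j$ vertex, starting with all descendants empty. Let $\mu_j$ be the corresponding measure when the vertex itself also moves and starts empty, with its parent held occupied.

A type-$j$ vertex has one child of each type $l\ge j$, and their branches evolve independently. With $G_\mu(z)=\int(z-E)^{-1}d\mu(E)$, this fact and the Schur complement formula give
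$$\nu_j=\mu_j*\mu_{j+1}*\cdots*\mu_d,\qquad G_{\mu_j}(z)=\frac1{z-G_{\nu_j}(z)} . \tag{B1}$$
The spectral measure of $K$ in $\Omega$ is $\nu_1$.

A type-$d$ branch is a half-line, so $\mu_d=\nu_d$ has the semicircle density $\sqrt{4-E^2}/2\pi$, and $|G_{\mu_d}|\le1$. By convolution, every $\nu_j$ has a continuous density $\rho_j\le1/\pi$, and $|G_{\nu_j}|\le1$ in the upper half-plane.

Equation (B1) then gives $|{\rm Im}\,G_{\mu_j}|\ge|{\rm Im}\,G_{\nu_j}|/(|z|+1)^2$. Hence ${\rm supp}\,\mu_j\supseteq{\rm supp}\,\nu_j$. For $d\ge2$, it follows that
$${\rm supp}\,\mu_{d-1}\supseteq{\rm supp}\,\mu_{d-1}+[-2,2],$$
so $\mu_{d-1}$ has full support. Consequently, $\rho_j>0$ everywhere for $j<d$. In every dimension, $\rho_1\ge c$ on $[-1,1]$.

The magnon resolvent is $(z-\gamma^2G_{\nu_1})^{-1}$. The magnon's spectral measure therefore has density at most $C/\gamma^2$ on $(-1,1)$. Integrating $4\sin^2(Et/2)/E^2$ against this probability measure proves (13).

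### 2. Weight of the droplet

From now on, assume $\gamma^2t\le\theta$. Write $\phi^\gamma=f|m\rangle+\Phi$, with $\Phi$ in the droplet space. Then $f(0)=0$, $\Phi(0)=0$, and
$$i\dot f=1+\gamma\langle\Omega|\Phi\rangle,\qquad i\dot\Phi=K\Phi+\gamma f\,\Omega . \tag{B2}$$
Since $\|\dot\phi^\gamma\|=1$, we have $|\dot f|\le1$ and $|f(s)|\le s$.

The amplitude $\langle\Omega|\Phi\rangle$ is the causal convolution of $\gamma f$ with a kernel whose Fourier–Laplace transform is $G_{\nu_1}$. Because $|G_{\nu_1}|\le1$, this convolution is a contraction on $L^2[0,s]$. The first equation in (B2) and the Cauchy–Schwarz inequality give
$$|f(s)+is|\le\gamma^2s^2\le\theta s .$$
The second equation gives
$$\|\Phi(t)\|^2=\gamma^2\int\rho_1(E)\Big|\int_0^te^{iEs}f(s)\,ds\Big|^2dE .$$
For $t\ge1$, the part $-is$ of $f$ produces a vector of norm at least $c\gamma t^{3/2}$, as one sees by restricting to $|E|\le1/t$. By Plancherel's theorem and $\rho_1\le1/\pi$, the rest has norm at most $\theta\gamma t^{3/2}$. Fix $\theta$ small. Together with Plancherel's bound for $|f(s)|\le s$, this gives
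$$c\gamma^2t^3\le\|\Phi(t)\|^2\le\gamma^2t^3 . \tag{B3}$$
The lower bound holds for $t\ge1$ and the upper bound for all $t\ge0$.

### 3. One dimension

Here $K$ is the hopping Hamiltonian on the half-line $N=0,1,2,\dots$. The component $\Phi_n$ is the convolution of $\gamma f$ with a kernel whose transform is $G_{\nu_1}^{n+1}$. Since $f(0)=0$, the derivative $\dot\Phi_n$ is the same convolution applied to $\gamma\dot f$. Hence
$$|\Phi_n(t)|\le\sqrt t\,\|\dot\Phi_n\|_{L^2[0,t]}\le\gamma t .$$
By (B3), the first $\lfloor ct/2\rfloor$ components carry at most half of the weight. This proves (12) for $d=1$.

### 4. The first $d-2$ directions

Let $\mathcal C_j$ consist of the root and all vertices of type at most $j$. Let $n_w$ be the occupation of $w$, and put $Z_j=\sum_{w\in\mathcal C_j}n_w$. Thus $Z_0=1$ and $Z_d=N+1$. Write $Z_j(t)=\langle\Phi(t)|Z_j|\Phi(t)\rangle$. We claim that, for $1\le j<d$,
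$$Z_j(t)\ge c\int_0^tZ_{j-1}(s)\,ds-C\gamma^2t^3 . \tag{B4}$$

Fix $w\in\mathcal C_j\setminus\{0\}$, of type $l$. The projector $\pi_w=n_{p(w)}(1-n_w)$ selects the subtrees to which $w$ can be added. Put $a_w(s)=\|\pi_w\Phi(s)\|$, and also put $a_0(s)=\gamma|f(s)|$.

Let $K_{\rm in}$ contain the moves at strict descendants of $w$. Let $K_{\rm out}$ contain the moves at all vertices other than $w$, its ancestors and its descendants. These two operators commute. While $w$ is occupied its ancestors are frozen, so
$$i\partial_s(n_w\Phi)=(K_{\rm in}+K_{\rm out})\,n_w\Phi+U_w\Phi .$$
A newly added vertex has empty descendants. With $X(s)=e^{iK_{\rm out}s}\pi_w\Phi(s)$ and $\hat X(E)=\int_0^te^{iEs}X(s)\,ds$, it follows that
$$\|n_w\Phi(t)\|^2=\int\rho_l(E)\,\|\hat X(E)\|^2dE . \tag{B5}$$

Similarly,
$$i\partial_s(\pi_w\Phi)=K_{\rm out}\pi_w\Phi+U_{p(w)}\Phi+D_w\Phi ,$$
where $U_{p(w)}\Phi$ is replaced by $\gamma f\Omega$ if $p(w)=0$. Whenever $w$ can be removed, its child $w^+=w+e_l$ can be added. Therefore $\|\dot X\|\le a_{p(w)}+a_{w^+}$.

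Now apply Plancherel's theorem to $X$ and split the energy integral at $|E|=E_0$. For $|E|\le E_0$, use (B5) and the positivity of $\rho_l$. For $|E|>E_0$, integrate by parts in $s$, using $X(0)=0$. The result is
$$2\pi\int_0^ta_w^2\,ds\le C_{E_0}\|n_w\Phi(t)\|^2+\frac4{E_0}a_w(t)^2+\frac{8\pi}{E_0^2}\int_0^t\big(a_{p(w)}^2+a_{w^+}^2\big)\,ds .$$

Sum over $w\in\mathcal C_j\setminus\{0\}$ and put $A=\sum_wa_w^2$. The map $w\mapsto w^+$ is injective, the map $p$ is at most $d$-to-one, and both stay within $\mathcal C_j$. Choosing $E_0^2=8(d+1)$ gives
$$\pi\int_0^tA\,ds\le CZ_j(t)+CA(t)+\pi\int_0^ta_0^2\,ds .$$
Every addable vertex has an occupied parent, so $A\le dZ_j$. Every occupied vertex of $\mathcal C_{j-1}$ starts a ray in direction $e_j$ that contains exactly one addable vertex, so $A\ge Z_{j-1}$. This proves (B4).

Starting from (B3) and iterating (B4), we obtain, for $d\ge2$ and $t$ larger than a constant,
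$$Z_{d-2}(t)\ge c\gamma^2t^{d+1}. \tag{B6}$$

### 5. The last two directions

We use the commutator of the removal and addition operators, as in the theory of differential posets [24]. For $w\ne w'$, the operators $D_w$ and $U_{w'}$ commute. In particular, both products vanish when one vertex is the parent of the other. Thus $[D,U]$ is diagonal, and equals the number of addable vertices minus the number of removable ones.

Counting rays as above, there are $\sum_{j=0}^{d-1}Z_j$ addable vertices. Each line in direction $e_d$ contains at most one leaf of $I$, and contains none unless its base in $\mathcal C_{d-1}$ is occupied. There are therefore at most $Z_{d-1}$ removable vertices. Hence
$$[D,U]\ge Z_{d-2}.$$

Let $J=i[K,N]=i(D-U)$. Then $i[K,J]=2[D,U]$, $N\Omega=0$ and $\|J\Omega\|=\sqrt d$. Equation (B2) gives $\partial_t\langle\Phi|N|\Phi\rangle=\langle\Phi|J|\Phi\rangle$. Differentiating again and using (B3),
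$$\partial_t^2\langle\Phi|N|\Phi\rangle\ge2Z_{d-2}(t)-2\sqrt d\,\gamma|f|\,\|\Phi\|\ge2Z_{d-2}(t)-2\sqrt d\,\gamma^2t^{5/2}.$$
Integrating twice with (B6) gives, for $t$ larger than a constant,
$$\langle\Phi|N|\Phi\rangle\ge c\gamma^2t^{d+3}-C\gamma^2t^{9/2}.$$
For $d\ge2$, the first term dominates once $t\ge t_0$. This proves (12). ∎
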